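\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\p{\partial}\def\ls{\lesssim}\def\gs{\gtrsim}
\def\la{\langle}\def\ra{\rangle}\def\wh{\widehat}\def\ve{\varepsilon}
\def\D{\mathcal D}\def\B{\mathcal B}\def\H{\mathcal H}\def\1{\mathbf 1}
\def\T{\mathsf T}\def\X{\mathsf X}\def\F{\mathsf F}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\title{Coupled KdV-KdV systems posed on the half line:\\ well-posedness below $H^{-3/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Li, Chen, Yang and Zhang proved that the KdV-KdV Boussinesq system on $\R^+$, with three non-homogeneous boundary conditions, is locally well-posed in $H^s(\R^+)\times H^s(\R^+)$ for $s>-\frac34$. We prove that it is locally well-posed for all $s\ge-\frac34-\ve$, where $\ve>0$ is an absolute constant. Below $-\frac34$ the solution map is continuous but not differentiable. The proof compares each high-frequency wave packet with a solution of the defocusing cubic Schr\"odinger equation. It rests on a bound, polynomial in the mass, for the linearization of that equation. The argument also applies to the single KdV equation on the half line.
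\end{abstract}

\tableofcontents

\section{Introduction}
We study the initial-boundary-value problem (IBVP)
\be\label{orig}
\begin{cases}
u_t+v_x+uu_x+v_{xxx}=0,\qquad v_t+u_x+(vu)_x+u_{xxx}=0,\\
u(x,0)=\phi(x),\quad v(x,0)=\psi(x),\\
u(0,t)=h_1(t),\quad v(0,t)=h_2(t),\quad v_x(0,t)=h_3(t),
\end{cases}\qquad x,t>0,
\ee
for the KdV-KdV member of the family of Boussinesq systems of Bona, Chen and Saut \cite{BCS}. Li, Chen, Yang and Zhang \cite{LCYZ} proved that it is locally analytically well-posed in $H^s(\R^+)\times H^s(\R^+)$ for $s>-\frac34$.

The same index has limited the theory of the single KdV equation in $H^s(\R^+)$. The Laplace transform method of Bona, Sun and Zhang \cite{BSZ06} and the boundary forcing method of Colliander and Kenig \cite{CK} and Holmer \cite{Hol} both reach $s>-\frac34$. Cavalcante \cite{Cav} recently obtained $s=-\frac34$, the half-line counterpart of results of Guo \cite{Guo} and Kishimoto \cite{Kis}. Lower indices are known for exponentially decaying data \cite{BSZ08}. On $\R$ the KdV flow is not uniformly continuous below $-\frac34$ \cite{CCT}, and Killip and Vi\c san \cite{KV} reached $H^{-1}$ by means of commuting flows. That method uses exact integrability and does not apply to (\ref{orig}). Other methods give a priori bounds below $-\frac34$ \cite{Liu,IL}, or well-posedness in Fourier--Lebesgue spaces in a range that reduces to $s>-\frac34$ on the Sobolev scale \cite{CCR}. Our goal is to prove well-posedness of (\ref{orig}) at and below $-\frac34$.

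As in \cite{LCYZ}, we take $\frac14(u\pm v)$ as unknowns and rename the unknowns and the data. Then (\ref{orig}) becomes the case $\beta=1$ of
\be\label{sys}
\begin{cases}
u_t+u_{xxx}+\beta u_x+3uu_x+(uv)_x-vv_x=0,\\
v_t-v_{xxx}-\beta v_x-uu_x+(uv)_x+3vv_x=0,\\
(u,v)|_{t=0}=(\phi,\psi),\qquad (u,\,v,\,v_x-u_x)|_{x=0}=(h_1,h_2,h_3).
\end{cases}
\ee
Put $\H^s_x=H^s(\R^+)^2$ and $\H^s_t=H^{\frac{s+1}3}\times H^{\frac{s+1}3}\times H^{\frac s3}$. We write $d=(\phi,\psi,h_1,h_2,h_3)$ and denote by $\|d\|_s$ its norm in $\H^s_x\times\H^s_t$, over the time interval under consideration. The next two definitions are those of \cite{LCYZ}.

\begin{defi}[Mild solutions]
A strong solution on $[0,T]$ is a solution in $C([0,T];\H^3_x)\cap C^1([0,T];\H^0_x)$. A mild solution with data $d$ is a limit in $C([0,T];\H^s_x)$ of strong solutions whose data tend to $d$ in $\H^s_x\times\H^s_t(0,T)$.
\end{defi}

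\begin{defi}[Local well-posedness]
The IBVP is locally well-posed in $\H^s_x$ if for each ball of $\H^s_x\times \H^s_t(\R^+)$ there is $T>0$ such that every compatible $d$ in the ball has exactly one mild solution in $C([0,T];\H^s_x)$, and this solution depends continuously on $d$. (For $s<\frac12$ all data are compatible.)
\end{defi}

\begin{thm}\label{main}
There is an absolute constant $\ve>0$ such that the IBVP (\ref{orig}) is locally well-posed in $\H^s_x$ for every $s\ge-\frac34-\ve$. For $-\frac34-\ve\le s<-\frac34$ the solution map is not Fr\'echet differentiable at the origin.
\end{thm}

In view of \cite{LCYZ} we only consider $s\le-\frac34$. The scaling $(u,v)\mapsto\beta(u,v)(\beta^{1/2}x,\beta^{3/2}t)$ produces the parameter $\beta\in(0,1]$ in (\ref{sys}) and multiplies $\|d\|_s$ by at most $C\beta^{1/4}$. So Theorem \ref{main} follows from the next statement.

\begin{thm}\label{small}
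There are $\ve,\epsilon_*>0$ with the following property. Let $-\frac34-\ve\le s\le-\frac34$, $0<\beta\le1$ and $0<T\le1$. If $\|d\|_s<\epsilon_*$, then (\ref{sys}) has a unique mild solution in $C([0,T];\H^s_x)$. The solution map is continuous. If $s<-\frac34$, it is not differentiable at $0$.
\end{thm}

Thus the analytic dependence obtained in \cite{LCYZ} cannot persist below $-\frac34$. Our $\ve$ is very small, and we do not determine the optimal index. We also leave open analyticity at $s=-\frac34$ and uniqueness among distributional solutions.

\section{Outline of the method and applications}
\subsection{Key ingredients in the proof of Theorem \ref{small}}
We unfold the system by setting $U(x,t)=u(x,t)$ for $x>0$ and $U(x,t)=-v(-x,t)$ for $x<0$. With $\check U(x,t)=U(-x,t)$, (\ref{sys}) becomes
\be\label{unf}
\begin{cases}
U_t+U_{xxx}+\beta U_x=\p_xQ(U)\quad(x\ne0),\qquad Q(U)=c_1U^2+c_2U\check U+c_3\check U^2,\\
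U(0^+,t)=h_1,\quad U(0^-,t)=-h_2,\quad U_x(0^+,t)-U_x(0^-,t)=-h_3,
\end{cases}
\ee
where $(c_1,c_2,c_3)=(-\frac32,1,\frac12)$. All solutions are real-valued. The only property of the coefficients that we use is
\be\label{kappa}
\kappa:=\tfrac23c_1^2-\tfrac{13}{15}c_2c_3>0 .
\ee
For (\ref{sys}), $\kappa=\frac{16}{15}$.

Fix $\sigma=10^{-3}$ and $\nu=10^{-7}$. Then take $\gamma>0$ sufficiently small, and then $\ve>0$ sufficiently small in terms of $\gamma$. Put
\[
r_0=-\tfrac34-21\gamma,\qquad r_1=-\tfrac34-\tfrac\gamma2,\qquad s_0=-\tfrac34-\ve,\qquad s_1=-\tfrac34+\gamma,
\]
and fix $s\in[s_0,-\frac34]$. For a function of $x$ let $\|f\|_r=\|f\|_{H^r(\R^+)}+\|f\|_{H^r(\R^-)}$. For any scale of norms indexed by $r$, and $0<\varrho\le1$, let
\[
\|f\|_{(\varrho)}=\inf\{\|f'\|_s+\varrho\|f''\|_{s_1}:f=f'+f''\}.
\]
On the scale $H^r(\R)$ this is equivalent to the norm with Fourier weight $\min(\la\xi\ra^s,\varrho\la\xi\ra^{s_1})$.

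\begin{thm}[A priori estimates]\label{apriori}
Assume (\ref{kappa}). There is $\epsilon_0>0$ such that, uniformly in $\beta,T,\varrho\in(0,1]$, any strong solutions $U^1,U^2$ of (\ref{unf}) on $[0,T]$ with $\|d^k\|_{s_0}\le\epsilon_0$ satisfy
\be\label{ap}
\sup_{t\le T}\|U^k(t)\|_{(\varrho)}\ls\|d^k\|_{(\varrho)},\qquad
\sup_{t\le T}\|U^1(t)-U^2(t)\|_{r_1}\ls\|d^1-d^2\|_{s_0}.
\ee
\end{thm}

We combine this with the following known result.

\begin{thm}[{\cite[Lemmas 6.2 and 6.3, Proposition 6.4]{LCYZ}}]\label{known}
For compatible $d\in\H^3_x\times\H^3_t(\R^+)$, (\ref{sys}) has a strong solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, its $\H^{s'}_x$ norm is unbounded on $[0,T^*)$ for every $s'\in(-\frac34,3]$.
\end{thm}

The idea behind Theorem \ref{apriori} is the following. At regularity $-\frac34$ most quadratic interactions gain a power of the frequency. The others combine into the defocusing cubic Schr\"odinger equation
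\be\label{nls}
iq_t+q_{xx}=2|q|^2q
\ee
for the envelopes of wave packets. At frequency $N$ an envelope has $L^2$ norm up to $N^\ve$. Gronwall's inequality would amplify errors by $\exp(N^{C\ve})$, which no power gain can absorb. We show that the amplification is only $N^{C\ve}$.

\begin{thm}\label{poly}
There is an absolute constant $C$ with the following property. Let $R\ge2$ and let $q$ be a Schwartz solution of (\ref{nls}) with $\|q(0)\|_{L^2}\le R$. If $iw_t+w_{xx}=4|q|^2w+2q^2\bar w+f$ on $\R\times[t_0,t_1]$, where $t_1-t_0\le1$, then
\[
\|w\|_{L^\infty_tL^2_x\cap L^4_{t,x}}\le R^{C}\big(\|w(t_0)\|_{L^2}+\|f\|_{L^1_tL^2_x+L^{4/3}_{t,x}}\big).
\]
\end{thm}

Several ingredients come from earlier work. The Schr\"odinger approximation of KdV-type wave packets is classical, and it underlies the ill-posedness results of \cite{CCT}. The critical quadratic interactions at $-\frac34$ go back to \cite{NTT,Kis}. Point sources at the boundary and their Laplace transforms come from \cite{CK,Hol,BSZ06}. Solving the linearized equation by squared eigenfunctions is due to Kaup \cite{Kaup}. To our knowledge, the polynomial bound and its use to prove well-posedness are new.

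\subsection{Application to other KdV-KdV systems and to KdV}
Theorem \ref{apriori} covers every system
\[
u_t+u_{xxx}+u_x=(c_1u^2-c_2uv+c_3v^2)_x,\qquad v_t-v_{xxx}-v_x=(c_3u^2-c_2uv+c_1v^2)_x
\]
with $10c_1^2>13c_2c_3$ and the boundary conditions of (\ref{sys}). The proof of Theorem \ref{known} in \cite{LCYZ} estimates each monomial separately and does not depend on its coefficient. So Theorem \ref{main} holds for these systems too. When $(c_1,c_2,c_3)=(-\frac12,0,0)$, the first component solves
\[
u_t+u_x+uu_x+u_{xxx}=0,\qquad u(x,0)=\phi(x),\quad u(0,t)=h_1(t).
\]
Hence the local solution map of KdV on the half line extends continuously to $H^s(\R^+)\times H^{\frac{s+1}3}(\R^+)$ for $-\frac34-\ve\le s\le-\frac34$. This goes below the index of \cite{Cav}.

\subsection{Outline of the remaining paper}
Section 3 fixes the norms. Section 4 treats the boundary forcing and proves Theorem \ref{poly}. Section 5 extracts the cubic term from the nonlinearity. Section 6 proves Theorems \ref{apriori} and \ref{small}.

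\section{Preliminaries}
Fix $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-\frac32,\frac32]$. Let $P(\xi)=\xi^3-\beta\xi$ and
\[
W(t)=e^{itP(D)},\qquad \D F(t)=\int_0^tW(t-t')F(t')\,dt',\qquad S(t)=e^{it\p^2}.
\]
Implicit constants may depend on $c_j,\gamma,\ve$, but not on $\beta,T,\varrho$ or the frequency. A constant $C$ in an exponent is absolute. The sign $\lessapprox$ allows a power of the logarithm of the largest frequency. The index $r$ always lies in $[-\frac45,-\frac23]$.

For $\zeta=(\xi,\tau)$ put $L=\la\tau-P(\xi)\ra$, $M=\la\tau\ra^{1/3}$ and $n=M+|\xi|$, so that $n^3\sim L+|\xi|^3$. Define
\[
m^\sharp=L^{1/2}\la n\xi\ra^{-3/8},\qquad m=(M/n)^{1/4}m^\sharp,\qquad m_\gamma=\la\xi\ra^{-\gamma}L^{-3\gamma}m,
\]
\[
\|U\|_X=\|m_\gamma\wh U\|_{L^2},\quad \|F\|_{X'}=\Big\|\frac{m_\gamma}L\wh F\Big\|_{L^2},\quad
\|F\|_{G^r}=\Big\|\frac{\la\xi\ra^r}L\wh F\Big\|_{L^2_\xi L^1_\tau}+\Big\|\frac{M^{r+1}}L\wh F\Big\|_{L^2_\tau L^1_\xi}.
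\]
Then
\be\label{wt}
\la\xi\ra^{-3/4}L^{1/3}\ls m\le m^\sharp\ls\la\xi\ra^{-3/4}L^{1/2},\qquad m\ls n^{10\gamma}m_\gamma .
\ee
In the regions $|\xi|\ll M$, $|\xi|\sim M$ and $|\xi|\gg M$, the weight $m$ is comparable to $M^{3/2}\la M\xi\ra^{-3/8}$, $M^{-3/4}L^{1/2}$ and $|\xi|^{1/2}M^{1/4}$, respectively. In the last region $m^\sharp\sim|\xi|^{3/4}$. Integrating over each region gives
\be\label{int}
\int\frac{M^{1/2}}{(m^\sharp)^2}\,d\xi\ls\log(2M),\qquad
\int\Big(\frac{m_\gamma}L\Big)^2\Big(\frac nM\Big)^4d\xi\ls M^{2(r_1-1)},\qquad
\int\Big(\frac{m_\gamma}L\Big)^2d\tau\ls\la\xi\ra^{2r_1}.
\ee

Multiplication by the indicator of an interval is uniformly bounded on $H^\alpha(\R)$ for $|\alpha|<\frac12$. For $f\in L^2(\R)$ put $f^\flat=f-(\int f\eta)\delta$. Then $\|f^\flat\|_{H^r(\R)}\sim\|f\|_r$, because $\varphi\mapsto\1_{\R^\pm}(\varphi-\varphi(0)\eta)$ is bounded on $H^{-r}(\R)$.

We use the Strichartz estimates for $S(t)$ and the $L^2$ theory of (\ref{nls}) \cite{TaoB}. Iterating the local theory shows that a solution with $\|q(0)\|_{L^2}\le R$, $R\ge2$, has Strichartz norms at most $R^C$ on unit time intervals. We also use the estimates (see \cite{KPV} and \cite[Section 3]{LCYZ})
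\be\label{kpv}
\sup_x\|W(t)f(x)\|_{H_t^{(r+1)/3}(0,2)}\ls\|f\|_{H^r},\qquad \||D|^{1/6}W(t)f\|_{L^6(\R^2)}\ls\|f\|_{L^2}.
\ee
Finally we need the Beurling--Nevanlinna theorem \cite[\S4.5]{Ran}: if $p\le A$ is subharmonic in the unit disc, $A>0$, and $\inf_{|z|=\rho}p\le0$ for every $0\le\rho<1$, then $p(z)\le\frac4\pi A|z|^{1/2}$.

\begin{lem}\label{duh}
We have $\sup_{0\le t\le2}\|\D F(t)\|_{H^r}+\sup_x\|\D F(x,\cdot)\|_{H^{(r+1)/3}(0,2)}\ls\|F\|_{G^r}$, and the traces are continuous in $x$.
\end{lem}
\begin{proof}
The spatial Fourier transform of $\D F$ is $\frac1{2\pi}\int\frac{e^{it\tau}-e^{itP(\xi)}}{i(\tau-P(\xi))}\wh F\,d\tau$. The fraction is $O(1/L)$, which gives the first bound. Where $|\tau-P|\ge1$, the trace of the $e^{it\tau}$ term is controlled by the second part of the $G^r$ norm, and that of the $e^{itP}$ term by the first part and (\ref{kpv}). Where $|\tau-P|\le1$, expand $e^{it(\tau-P)}$ in its Taylor series and use (\ref{kpv}). Continuity follows by density.
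\end{proof}

The following estimates are standard; compare \cite{Tao}.

\begin{lem}\label{conv}
Let $f_1,f_2\ge0$ have unit norm in $L^2(\R^2)$ and be supported in $\la\tau_j-\iota_jP(\xi_j)\ra\ls L_j$, where $\iota_j=\pm$ and $L_1\le L_2$. When the convolution $f_1*f_2$ is restricted as indicated, its $L^2$ norm is
\begin{itemize}
\item[(a)] $\ls(KL_1)^{1/2}$, if one of $\xi_1,\xi_2,\xi_1+\xi_2$ is $O(K)$;
\item[(b)] $\ls(L_1L_2/V)^{1/2}$, if $|\iota_1P'(\xi_1)-\iota_2P'(\xi_2)|\ge V$;
\item[(c)] $\ls L_1^{1/2}L_2^{1/4}N^{-1/4}$, if $\iota_1=\iota_2$ and $|\xi_1+\xi_2|\gs N$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) is Young's inequality in $\tau$ and then in $\xi$. For (b) and (c) fix $\zeta_1+\zeta_2$ and apply Cauchy--Schwarz. For each $\xi_1$, the variable $\tau_1$ lies in a set of measure $O(L_1)$. The polynomial $\iota_1P(\xi_1)+\iota_2P(\xi_2)$ lies in an interval of length $O(L_2)$. So $\xi_1$ lies in a set of measure $O(L_2/V)$ in case (b), and $O((L_2/N)^{1/2})$ in case (c).
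\end{proof}

\section{Linear problems}
\subsection{KdV flow with boundary forcing}
Let $U$ be a strong solution of (\ref{unf}) on $[0,T]$, $T\le1$. From now on we extend $U$ by zero to all other times. Let $F=\p_xQ(U)$, as a distribution on $\R^2$, and put $U_0=U(0)^\flat$, $U_1=U(T)^\flat$. The jump formula gives
\be\label{jump}
(\p_t+\p_x^3+\beta\p_x)U=F+U_0\,\delta(t)-U_1\,\delta(t-T)+\sum_{j=0}^2g^T_j(t)\,\delta^{(j)}(x).
\ee
Here $g_2^T=\1_{(0,T)}(h_1+h_2)$, $g_1^T=-\1_{(0,T)}h_3$, and $g_0^T$ is a bounded function on $[0,T]$ plus point masses at $0$ and $T$.

For a triple $g=(g_0,g_1,g_2)$ supported in $[0,2]$, put
\[
\|g\|_r=\sum_j\|g_j\|_{H^{(r-1+j)/3}(\R)},\qquad p_g(\xi,\tau)=\sum_j(i\xi)^j\wh g_j(\tau).
\]
Then
\be\label{pg}
|p_g(\xi,\tau)|\le(n/M)^2p^*(\tau)\quad\text{for some $p^*$ with}\quad\|M^{r-1}p^*\|_{L^2}\ls\|g\|_r .
\ee
Let $\B g$ be the solution of $(\p_t+\p_x^3+\beta\p_x)\B g=\sum g_j\delta^{(j)}$ that vanishes for $t<0$.

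\begin{pro}\label{lin}
Suppose $F\in G^{r_0}$. There is a triple $g$ such that $U=W(t)U_0+\D F+\B g$ for $0<t<T$, and
\begin{align}
\|g\|_r&\ls\|d\|_r+\|\D F(0,\cdot)\|_{H^{(r+1)/3}(0,T)},\label{l1}\\
\sup_{t\le T}\|U(t)\|_r&\ls\|d\|_r+\|g\|_r+\sup_{t\le T}\|\D F(t)\|_{H^r},\label{l2}\\
\|g\|_r+\|g^T\|_r+\sup_{t\le T}\|U(t)\|_r&\ls\|d\|_r+\|F\|_{G^r},\label{l3}\\
\|U\|_X&\ls\|d\|_{r_1}+\|F\|_{G^{r_1}}+\|F\|_{X'}.\label{l4}
\end{align}
These bounds also hold for differences of solutions, and (\ref{l1}), (\ref{l2}) hold for the norms $\|\cdot\|_{(\varrho)}$.
\end{pro}
\begin{proof}
For $\Re\lambda\ge1$ the equation $\rho^3+\beta\rho+\lambda=0$ has no purely imaginary root. Its roots are therefore simple, and exactly one of them, $\rho_1$, has negative real part. All satisfy $|\rho|\sim|\lambda|^{1/3}$ and $|3\rho^2+\beta|\sim|\lambda|^{2/3}$. Let a tilde denote the Laplace transform in $t$. For $\pm x>0$,
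\be\label{lap}
\widetilde{\B g}(x,\lambda)=\pm\sum_{\pm\Re\rho<0}\frac{\tilde g_0+\rho\tilde g_1+\rho^2\tilde g_2}{3\rho^2+\beta}\,e^{\rho x}.
\ee

For $\lambda=1+i\tau$ each root moves with speed $\sim M^{-2}$ on the cubic curve $\Re(\rho^3+\beta\rho)=-1$. The length of this curve inside any disc is at most a constant times the radius. So arc length is a Carleson measure in each half plane. Carleson's embedding theorem \cite[Ch.~II]{Gar} and duality give
\[
\Big\|\int e^{\rho x}c(\tau)\,d\tau\Big\|_{L^2(\R^\pm)}\ls\|Mc\|_{L^2}.
\]
Applying this to $c/\rho$ bounds the $H^{-1}(\R^\pm)$ norm by $\|c\|_{L^2}$. Interpolation and (\ref{lap}) yield $\sup_{t\le2}\|\B g(t)\|_r\ls\|g\|_r$.

By (\ref{lap}), $g_0$ is recovered from the trace $f=\B g(0^+,\cdot)$ by
\[
\tilde g_0=(3\rho_1^2+\beta)\tilde f-\rho_1\tilde g_1-\rho_1^2\tilde g_2 .
\]
Write this as $g_0=\mathcal I(f,g_1,g_2)$. The multipliers are holomorphic in $\Re\lambda\ge1$, so $\mathcal I$ is causal. Let $Y=W(t)U_0+\D F$. By (\ref{jump}) and Lemma \ref{duh}, the trace of $\B g^T$ for $t>0$ is
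\[
f^T=\1_{(0,T)}h_1-Y(0,\cdot)+\1_{t>T}[W(t-T)U_1](0).
\]
Put $g=\big(\eta\,\mathcal I(\1_{(0,T)}f^T,g_1^T,g_2^T),\,g_1^T,\,g_2^T\big)$. By causality $g=g^T$ for $t<T$. This gives the representation of $U$, together with (\ref{l1}) and (\ref{l2}). Causality also gives $g_0^T=\eta\,\mathcal I(\1_{(0,2)}f^T,g_1^T,g_2^T)$. Since $U_1$ is bounded by (\ref{l2}), we obtain (\ref{l3}) from (\ref{kpv}) and Lemma \ref{duh}.

Let $H$ be the right side of (\ref{jump}). Then $\wh{e^{-t}U}=\wh{e^{-t}H}/(1+i(\tau-P))$. A shift of $\tau$ by $\tau'$ changes our weights by a factor $O(\la\tau'\ra^C)$, so multiplication by $e^{\pm t}\eta(t)$ is bounded on $X$ and $X'$. Hence $\|U\|_X\ls\|H\|_{X'}$, and (\ref{l4}) follows from (\ref{int}), (\ref{pg}) and (\ref{l3}). All the operators used are linear and independent of $r$, which gives the last assertion.
\end{proof}

High frequencies of $U$ travel to the left. The next lemma says that the source $g$ acts essentially only in $x<0$, and that the boundary trace sees essentially only the forcing in $x>0$. Define $\Xi$ by $\wh\Xi(\xi)=\1_{\xi\ge2}\,p_g(\xi,P(\xi))$. By (\ref{pg}), $\|\Xi\|_{H^r}\ls\|g\|_r$.

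\begin{lem}\label{side}
Let $N$ be large. Let the functions $\psi_I$ have boundedly overlapping supports in $\{\xi\sim N\}$, with $|\psi_I|\ls1$ and $|\psi_I'|\ls N^{1/2}$. Then
\be\label{s1}
\|\psi_I(D)\B g-\1_{x<0}W(t)\psi_I(D)\Xi\|_{\ell^2_IL^2(\R^2)}\ls N^{1/4}\|g\|_r .
\ee
If $F_I=\psi_I(D)F_I$ and $Y_I=\psi_I(D)\int_0^TW(-t)\1_{x>0}F_I(t)\,dt$, then
\be\label{s2}
\Big\|\sum_I\big(\D F_I-W(t)Y_I\big)\big|_{x=0}\Big\|_{H^{1/6}(0,T)}\ls N^{-5/4}\|F_I\|_{\ell^2_IL^2(\R^2)}.
\ee
\end{lem}
\begin{proof}
Let $k_I=(\1_{t>0}-\1_{x<0})W(t)\psi_I(D)\delta$. With $\xi_\tau>0$ defined by $P(\xi_\tau)=\tau$,
\[
i\,\wh{k_I}(\xi,\tau)=\frac{\psi_I(\xi)}{\tau-P(\xi)-i0}-\frac{\psi_I(\xi_\tau)}{P'(\xi_\tau)(\xi_\tau-\xi-i0)},
\]
where the second term is absent unless $\tau\sim N^3$. If $\tau\sim N^3$, the poles cancel and the $\ell^2_I$ norm is $\ls N^{-2}\min(N^{1/2},|\xi-\xi_\tau|^{-1})$. For other $\tau$ it is $\ls(N+M)^{-3}\1_{\xi\sim N}$. Hence
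\[
\|\wh{k_I}(\cdot,\tau)\|_{\ell^2_IL^2_\xi}\ls N^{1/4}(N+M)^{-2}.
\]
The function in (\ref{s2}) is $\sum_Ik_I*(\1_{(0,T)}F_I)$ at $x=0$, so (\ref{s2}) follows by Cauchy--Schwarz. The function in (\ref{s1}) is $\sum_jN^jk_{I,j}*_tg_j$, where $k_{I,j}$ is built from $(i\xi/N)^j\psi_I$. Since $N^j(N+M)^{-2}\le M^{j-2}$, (\ref{s1}) follows.
\end{proof}

\subsection{The linearized Schr\"odinger flow}
The notation of this subsection is local to it. Let $q$ be as in Theorem \ref{poly}. We may assume that $R$ is large. Let $\mathcal M$ be the Hardy--Littlewood maximal operator in $x$.

\begin{lem}\label{ker}
If $iw_t+w_{xx}=4|q|^2w+2q^2\bar w$ and $w(0)\in C_c^\infty(\R)$, then
\[
|w(x,1)|\ls\int\big(R^C+\mathcal Mq(x,1)\,\mathcal Mq(y,0)\big)\,|w(y,0)|\,dy.
\]
\end{lem}
\begin{proof}
\emph{Step 1: Jost solutions.} Let $\sigma_1,\sigma_3$ be the Pauli matrices and $\mathsf Q=\left(\begin{smallmatrix}0&q\\\bar q&0\end{smallmatrix}\right)$. Equation (\ref{nls}) is the compatibility condition of
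\[
\psi_x=(-i\lambda\sigma_3+\mathsf Q)\psi,\qquad\psi_t=\big(-2i\lambda^2\sigma_3+2\lambda\mathsf Q+i\sigma_3(\mathsf Q_x-\mathsf Q^2)\big)\psi .
\]
Put $k=\Im\lambda$ and $\vartheta=\lambda x+2\lambda^2t$. We recall the standard facts for Schwartz $q$ \cite[Part I, Ch.~I]{FT}. For $k\ge0$ there are joint solutions with $\psi^-\sim e^{-i\vartheta}(1,0)^T$ as $x\to-\infty$ and $\psi^+\sim e^{i\vartheta}(0,1)^T$ as $x\to+\infty$. They are holomorphic in $k>0$, continuous in $k\ge0$, and smooth in $q$. As $\lambda\to\infty$ in $k\ge0$, locally uniformly in $(x,t)$, the matrix $\Psi=(\psi^-,\psi^+)$ satisfies
\be\label{asy}
\Psi e^{i\vartheta\sigma_3}=\mathrm{Id}+\frac1{2i\lambda}\begin{pmatrix}*&q\\-\bar q&*\end{pmatrix}+O(\lambda^{-2}).
\ee
This expansion may be differentiated with respect to $q$.

Since $\p_x(|\psi_1|^2-|\psi_2|^2)=2k|\psi|^2$, we can write
\[
\psi^-=e^{-i\vartheta}\alpha_-(1,m_-)^T,\qquad\psi^+=e^{i\vartheta}\alpha_+(m_+,1)^T,\qquad|m_\pm|<1.
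\]
In particular $\Psi$ is invertible for $k\ge0$. We have $\p_x\alpha_-=qm_-\alpha_-$ and
\[
\p_x|m_-|^2=-4k|m_-|^2+2(1-|m_-|^2)\Re(qm_-).
\]
Thus $|m_-(x)|\le\int_{-\infty}^xe^{-2k(x-x')}|q(x')|\,dx'$. The same argument applies to $m_+$. So for $k>0$,
\be\label{mb}
|m_\pm|\ls\mathcal Mq/k,\qquad\|m_\pm\|_{L^2_x}\le R/2k,\qquad\big|\log|\alpha_\pm|\big|\le R^2/2k .
\ee
The function $b=-\log(1-|m_-|^2)$ vanishes at $-\infty$ and satisfies $b'\le-4k(e^b-1)+2|q|$. Suppose it reaches a value $B>1$. Integrate over an interval, of length $\ell$, on which it rises from $B-1$ to $B$ while staying at least $B-1$. This gives
\[
1\le-4k(e^{B-1}-1)\ell+2R\sqrt\ell\le\frac{R^2}{4k(e^{B-1}-1)}.
\]
Therefore
\be\label{det}
|1-m_+m_-|^{-1}\le(1-|m_-|)^{-1}\ls\Gamma:=1+R^2/k .
\ee

\emph{Step 2: a contour formula.} Let $\T(\lambda)$ be the transfer matrix of the Lax pair from $(y,0)$ to $(x,1)$. It is entire and has determinant $1$. Let $\Pi_\pm$ be the projection onto $\psi^\pm$ along $\psi^\mp$. Let $\X=\left(\begin{smallmatrix}0&w\\\bar w&0\end{smallmatrix}\right)$ at $(y,0)$, and put
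\[
\F_\pm=\T\,\X\,\Pi_\pm(y,0)\,\T^{-1},\qquad\mathsf E=\F_++\F_-=\T\X\T^{-1}.
\]
The matrix $\mathsf E$ is entire. Transfer matrices satisfy $\T(\lambda)=\sigma_1\overline{\T(\bar\lambda)}\sigma_1$. We extend the other matrix functions to $k<0$ by the same rule.

Let a dot denote the derivative along the solutions of (\ref{nls}) with data $q(0)+\epsilon w(0)$, $\epsilon\in\R$, at $\epsilon=0$. Thus $\dot q=w$. Put $\mathsf Z=\dot\Psi\Psi^{-1}$. We have $\Psi(x,1)=\T_0\Psi(x,0)$, where $\T_0=\T|_{y=x}$. Variation of constants in $x$ at time $0$ gives
\[
\mathsf Z(x,1)=\dot\T_0\T_0^{-1}+\int_{y<x}\F_-\,dy-\int_{y>x}\F_+\,dy .
\]
So $\mathsf Z(x,1)-\int_\R\F_-\,dy$ is entire. By (\ref{asy}), $\mathsf Z_{12}=w/(2i\lambda)+O(\lambda^{-2})$ in both half planes. Hence
\be\label{cont}
\pi\,w(x,1)=\lim_{\rho\to\infty}\int_\R\oint_{|\lambda|=\rho}(\F_-)_{12}\,d\lambda\,dy .
\ee

We bound the inner integral for fixed $x,y$, with the normalization $|w(y,0)|=1$. With $\mathsf W=\left(\begin{smallmatrix}1&m_+\\m_-&1\end{smallmatrix}\right)$ we have $\T=\mathsf W(x,1)\operatorname{diag}(\mu_-,\mu_+)\mathsf W(y,0)^{-1}$, where $\mu_\pm$ are holomorphic and nonzero in $k>0$. Put $l=\Re\lambda+\frac14(x-y)$. By (\ref{mb}),
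\be\label{h}
\big|\log|\mu_\pm|\pm4kl\big|\le R^2/k,\qquad\text{so}\qquad|h+8kl|\le2R^2/k\quad\text{for }h:=\log|\mu_+/\mu_-| .
\ee
Insert $\Pi_++\Pi_-$ to the left of $\X$ and use (\ref{det}). This gives $\F_\mp=\operatorname{tr}(\X\Pi_\mp(y,0))\,\Pi_\mp(x,1)+O(\Gamma^2e^{\pm h})$. With $\mathsf m=|m_+|+|m_-|$ it follows that
\be\label{Fb}
|(\F_\mp)_{12}|+|(\F_\mp)_{21}|\ls\Gamma^2\big(\mathsf m(x,1)\,\mathsf m(y,0)+e^{\pm h}\big).
\ee

\emph{Step 3: a place to cross the real axis.} By (\ref{det}) and (\ref{h}), $\log\|\T\|\ls R^2/|k|$ when $|l|\le2R^2$ and $|k|\le3$. For real $a$ consider the square $|\Re\lambda-a|+|k|\le3$. The harmonic function $\Re\big(\frac1{3-\lambda+a}+\frac1{3+\lambda-a}\big)$ is at least $1/(2|k|)$ on its boundary and at most $1$ on its vertical diagonal. The maximum principle gives
\be\label{Tb}
\log\|\T\|\ls R^2\qquad\text{for }|l|\le R^2+1,\ |k|\le2 .
\ee

Consider the rectangle $|l|\le R^2$, $R^{-5}\le k\le R^2$. By (\ref{h}) and interior estimates, $\p_lh=-8R^2+O(R^{-2})$ on its top side. So $h$ has exactly one zero $z_1$ there, and $|l(z_1)|\le R^{-2}$. The zero set of a nonconstant harmonic function in a half plane is a locally finite graph without end points or loops. It therefore contains a curve $\mathcal C$ in the rectangle which joins $z_1$ to the bottom or to a vertical side. On $\mathcal C$ we have $|\mu_\pm|^2=|\mu_+\mu_-|\ls\Gamma$, because $\det\T=1$. Hence $\|\T\|\le R^{C'}$ on $\mathcal C$, for an absolute $C'$. The subharmonic function $p=\log^+(R^{-C'}\|\T\|)$ thus vanishes on $\mathcal C$ and on its mirror image.

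We claim that there is $z_2\in\mathcal C$ such that $p\le1$ on the segment $[\bar z_2,z_2]$.

If $\mathcal C$ ends on the bottom, let $z_2$ be its end point. Every circle about $z_2$ of radius less than $1$ meets $\mathcal C$. By (\ref{Tb}) and the Beurling--Nevanlinna theorem, $p\ls R^2R^{-5/2}$ on the segment.

Otherwise a subarc of $\mathcal C$ crosses one of the strips $\frac12R^2\le\pm l\le R^2$. By (\ref{h}), $k\le1$ on this subarc. In the region between the subarc and its mirror image, (\ref{Tb}) and the maximum principle give
\[
p\ls R^2\,\frac{\cosh(|l|-\frac34R^2)\cos k}{\cosh(R^2/4)} .
\]
So the lowest point of the subarc with $|l|=\frac34R^2$ serves as $z_2$. This proves the claim.

Near the rectangle $|\nabla h|\le R^C$. Hence $|h|\le1$ on all squares that meet $\mathcal C$ in a grid of mesh $R^{-C-1}$. A chain of distinct such squares gives a path $\mathcal C'$ from $z_1$ to $z_2$ on which $|h|\le1$. Its length, and the size of $\Gamma$ on it, are bounded by a power of $R$.

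\emph{Step 4: deformation.} Deform the upper half circle in (\ref{cont}) into the following path, and the lower one into its mirror image. The first half goes up from $\rho$ to the ray $z_1+e^{i\pi/4}\R^+$, along this ray to $z_1$, and along $\mathcal C'$ to $z_2$. The second half returns along $\mathcal C'$, follows the ray $z_1+e^{3i\pi/4}\R^+$, and goes down to $-\rho$.

On the second half and its mirror image, write $\F_-=\mathsf E-\F_+$. The integral of $\mathsf E$ equals its integral over $[z_2,\bar z_2]$, which is $O(R^C)$ by the claim. For the rest we use (\ref{Fb}). The path $\mathcal C'$ contributes $O(R^C)$. On the rays $\Gamma\le2$. By (\ref{h}), $e^h$ has integral $O(1)$ on the right ray and $e^{-h}$ has integral $O(1)$ on the left ray. By (\ref{mb}) the rays therefore contribute $O(1+\mathcal Mq(x,1)\mathcal Mq(y,0))$. On the vertical pieces, (\ref{asy}) shows that the integrand is $O(\rho^{-2}+e^{-8|kl|})$. So these contribute $o(1)$ as $\rho\to\infty$, uniformly for $y\in\operatorname{supp}w(0)$.
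\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{poly}]
Let $\mathcal S(t,t')$ be the real-linear propagator of the equation with $f=0$. Rescaling a time interval of length at most $1$ to unit length does not increase $\|q\|_{L^2}$. So Lemma \ref{ker}, the maximal theorem and density give
\[
|\mathcal S(t,t')\varphi(x)|\ls R^C(t-t')^{-1/2}\|\varphi\|_{L^1}+R\,\mathcal Mq(x,t)\,\|\varphi\|_{L^2}.
\]
Normalize the data so that the bracket in the theorem equals $1$. Let $w^0$ solve $iw^0_t+w^0_{xx}=f$ with $w^0(t_0)=w(t_0)$. By the Strichartz estimates $\|w^0\|_{L^\infty L^2\cap L^4}\ls1$. The difference $w^1=w-w^0$ solves the linearized equation with zero data and forcing $O(|q|^2|w^0|)$.

Since $\|q\|_{L^4L^\infty}\le R^C$, this forcing is $O(R^C)$ in $L^4L^1\cap L^1L^2$. By Duhamel's formula and the bound above, $w^1$ is $O(R^C)$ in $L^\infty_{t,x}+L^\infty L^2$. Hence $\|qw^1\|_{L^2_{t,x}}\le R^C$. The inequality $\frac d{dt}\|w^1\|_{L^2}^2\ls\int|q|^2(|w^0|^2+|w^1|^2)\,dx$ now bounds $w$ in $L^\infty L^2$. Then $|q|^2w$ is $O(R^C)$ in $L^1L^2$, and the Strichartz estimates give the $L^4$ bound.
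\end{proof}

\section{Bilinear estimates}
Let $U^1,U^2$ be strong solutions on $[0,T]$, extended by zero. For any object built from a solution, $\Delta$ denotes the difference of its values for $U^1$ and $U^2$. Put
\[
\mu=\sum_{k=1,2}\big(\|U^k\|_X+\|d^k\|_{s_0}\big),\qquad\mu_\Delta=\|\Delta U\|_X+\|\Delta d\|_{s_0},
\]
and assume that $\mu$ is small. We write
\[
\|f\|\preceq K\qquad\text{to mean}\qquad\|f^k\|\ls K\mu\ \ (k=1,2)\quad\text{and}\quad\|\Delta f\|\ls K\mu_\Delta .
\]
A multilinear estimate yields both bounds at once. At frequency $N$ we write $\Lambda=N^\sigma$.

\subsection{Three classes of interactions}
Consider triples $\zeta_1+\zeta_2+\zeta_3=0$. The input $\zeta_j$, $j=1,2$, has type $\iota_j=+$ if it comes from $U$ and type $\iota_j=-$ if it comes from $\check U$. The output $-\zeta_3$ has type $+$. The weights $L_j,m_j,\dots$ are evaluated at $(\iota_j\xi_j,\tau_j)$.

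Call $\zeta_j$ \emph{characteristic} if $L_j\le|\xi_j|^\sigma$ and $|\xi_j|$ exceeds a large fixed constant. Call two points \emph{coherent} if they are characteristic, have the same type, and satisfy $\big||\xi_i|-|\xi_j|\big|\le\max(|\xi_i|,|\xi_j|)^{\sigma-1/2}$. By Taylor's formula, the sum $(\xi,\tau)$ of a coherent pair of type $+$ with $|\xi_i|\sim N$ satisfies one of
\be\label{LH}
\begin{aligned}
&\text{(L)}\quad|\xi|\ls\Lambda N^{-1/2},&&\tau=P'(\xi_i)\xi+O(\Lambda^2);\\
&\text{(H)}\quad\xi=2\xi_i+O(\Lambda N^{-1/2}),\qquad&&\tau=2P(\xi/2)+O(\Lambda^2).
\end{aligned}
\ee
For type $-$, replace $P$ by $-P$. A triple contains at most one coherent pair. We call the triple
\begin{itemize}
\item \emph{resonant} if $\zeta_3$ is coherent with an input;
\item \emph{harmonic} if the inputs are coherent and $|\xi_3|\ge\max(|\xi_1|,|\xi_2|)^{-\sigma-1/2}$;
\item \emph{regular} otherwise.
\end{itemize}
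This splits $F=F^{\rm res}+F^{\rm har}+F^{\rm reg}$.

\begin{lem}\label{bil}
Let $\Omega$ be a set of triples with $\max n_j\sim\mathsf n$, and let $f_1,f_2\ge0$ have unit $L^2$ norm. Define $\wh B(-\zeta_3)=|\xi_3|\int\1_\Omega\frac{f_1(\zeta_1)f_2(\zeta_2)}{m_1m_2}\,d\zeta_1$. Then:
\begin{itemize}
\item[(i)] $\|m^\sharp L^{-1}\wh B\|_{L^2}+\|B\|_{G^{-3/4}}\lessapprox1$;
\item[(ii)] the bound in (i) improves to $\mathsf n^{-\sigma/12}$ if the triples are regular;
\item[(iii)] $\|B\|_{G^{-3/4}}\lessapprox\mathsf n^{-1/6}$ if the triples are harmonic.
\end{itemize}
\end{lem}
\begin{proof}
At the cost of a power of $\log\mathsf n$, fix the dyadic sizes of $|\xi_j|,L_j,M_j$, counting $|\xi_j|\le\mathsf n^{-10}$ as a single size. Let $N=\max|\xi_j|$ and $K=\min|\xi_j|$. By duality, the first norm is controlled by
\[
\mathcal J=\omega_1\omega_2\omega_3\,(L_1L_2L_3)^{-1/2}\int_\Omega f_1f_2f_3,\qquad\|f_3\|_{L^2}=1,
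\]
where $\omega_j=\la n_j\xi_j\ra^{3/8}(n_j/M_j)^{1/4}\ls n_j$ for $j=1,2$, and
\be\label{om3}
\omega_3=|\xi_3|\la n_3\xi_3\ra^{-3/8}\ls|\xi_3|\la\xi_3\ra^{-3/4}.
\ee
The factor $(n_j/M_j)^{1/4}$ is $O(1)$ unless $L_j\sim|\xi_j|^3\gg|\tau_j|$, and then it is $O(L_j^{1/12})$. Put $\omega=\omega_1\omega_2\omega_3$. We always apply Lemma \ref{conv} to the two points $\zeta_i,\zeta_j$ of smallest modulation.

\emph{Case 0: $K\le\mathsf n^{-10}$ or $L_{\rm med}\gs\mathsf n^3$.} Here $\omega\ls\mathsf n^{9/4}$, and (a) gives $\mathcal J\ls\mathsf n^{-1/4}$.

In the other cases $\mathsf n$ is large and $L_{\rm med}\ll\mathsf n^3$. The two largest $n_j$ are comparable, so $N\sim\mathsf n$. If all types agree, then $|\sum\iota_jP(\xi_j)|=3|\xi_1\xi_2\xi_3|$. If $\zeta_c$ differs in type from $\zeta_a$ and $\zeta_b$, this quantity equals $|\xi_c|\,|2\xi_a^2+\xi_a\xi_b+2\xi_b^2-2\beta|$. In both cases $L_{\max}\gs KN^2$.

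\emph{Case 1: $K\sim N$.} Then $L_{\max}\sim N^3$ and $\omega\ls N^2$. If $\iota_i\ne\iota_j$ or $\xi_i\xi_j<0$, then (b) with $V\sim N^2$ gives $\mathcal J\ls N^{-1/2}$. Otherwise all three $|\tau|$ are $\sim N^3$, so $\omega\ls N^{7/4}$. Then (c) gives $\mathcal J\ls L_{\rm med}^{-1/4}$. On the part where $|\xi_i-\xi_j|\gs\Lambda N^{-1/2}$, (b) gives $\mathcal J\ls\Lambda^{-1/2}$. A regular triple lies in that part or has $L_{\rm med}\gs\Lambda$.

\emph{Case 2: $K\ll N$, and $\zeta_i,\zeta_j$ are not two high-frequency points of the same type.} Then (b) with $V\sim N^2$ gives $\mathcal J\ls\omega N^{-1}L_{\max}^{-1/2}$. If the output has the low frequency, then $\omega\ls N^{7/4}K^{1/2}$ and $\mathcal J\ls N^{-1/4}$. Otherwise the low input has $n^3\ls L_{\max}$. So $\omega\ls NL_{\max}^{1/12+1/3}$ and $\mathcal J\ls L_{\max}^{-1/12}$. If here $L_{\max}\ll\Lambda$, the high points have the same type and $K\ls\Lambda N^{-2}$, so the triple is resonant.

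\emph{Case 3: $K\ll N$, and $\zeta_i,\zeta_j$ are the high-frequency points and have the same type.} The low point has $n^3\sim M^3\sim L_{\max}$. Thus $\omega\sim N^{3/2}K\la K^3L_{\max}\ra^{-1/8}$ if it is the output, and $\omega\sim N\la K^3L_{\max}\ra^{1/8}$ if it is an input. By (a), and (b) with $V\sim NK$,
\[
\mathcal J\ls\omega L_{\max}^{-1/2}\min\big((NK)^{-1/2},\,K^{1/2}L_{\rm med}^{-1/2}\big).
\]
This is largest when $L_{\max}\sim KN^2$. With $\mathsf D=KN^{1/2}$ we obtain, in the two respective cases,
\[
\mathcal J\ls\la\mathsf D\ra^{-1/2}\min(1,\mathsf DL_{\rm med}^{-1/2}),\qquad\mathcal J\ls\la\mathsf D\ra^{1/2}\min(\mathsf D^{-1},L_{\rm med}^{-1/2}).
\]
Both are $\ls\min(\la\mathsf D\ra^{-1/2},L_{\rm med}^{-1/4})$, and the first is also $\ls\mathsf D$. A regular triple has $\mathsf D\gs\Lambda$, or $L_{\rm med}\gs\Lambda$, or a low output with $\mathsf D\ls\Lambda^{-1}$.

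This proves (i) and (ii) for the first norm. The $L^2_\tau L^1_\xi$ part of $G^{-3/4}$ follows by Cauchy--Schwarz and (\ref{int}). For harmonic triples, (\ref{LH}) shows that the output has $L\sim M^3\sim|\xi|N^2\gs N$, and that for fixed $\tau$ it lies in a $\xi$-set of measure $O(1)$. On this set $M^{1/4}/m^\sharp\ls M^{-1/2}\ls N^{-1/6}$, which is the gain in (iii).

It remains to treat the $L^2_\xi L^1_\tau$ part. Except for low outputs in Case 3, we used only the upper bound in (\ref{om3}). So we have also bounded $\|\la\xi\ra^{-3/4}L^{-1/2}\wh B\|_{L^2}$, which suffices by Cauchy--Schwarz in $\tau$. For low outputs in Case 3, and for all harmonic triples, we have $L_3\gs|\xi_3|N^2$ and $\|f_j/m_j\|_{L^2_\xi L^1_\tau}\ls N^{3/4}$. Hence $\int L^{-1}\wh B\,d\tau\ls N^{-1/2}$ for every $\xi$. Since $\la\xi\ra^{-3/4}\in L^2$, the proof is complete.
\end{proof}

We sum over $\mathsf n$, using (\ref{wt}), and obtain
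\be\label{good}
\|n^{\sigma/13}m^\sharp L^{-1}\wh{F^{\rm reg}}\|_{L^2}+\|F^{\rm reg}+F^{\rm har}\|_{G^{-3/4+\nu}}+\|F^{\rm har}\|_{X'}+\|F\|_{G^{r_0}}\preceq\mu .
\ee
For the third term, note that the inputs lose $N^{2\gamma}\Lambda^{6\gamma}$, while the output gains $L^{-3\gamma}\ls N^{-3\gamma}$. For the fourth, note that a resonant output has $|\xi|\sim M\sim\mathsf n$. By (\ref{l3}),
\be\label{crude}
\|U_0\|_{H^{r_0}}+\|U_1\|_{H^{r_0}}+\|g\|_{r_0}+\|g^T\|_{r_0}\preceq1 .
\ee

\subsection{The cubic term}
For $\vartheta\in[0,1)$ and all sufficiently large integers $k$, let $e_k=(k+\vartheta)^{1/(3/2-4\sigma)}$. Let $I$ range over the intervals $[e_k,e_{k+1}]$, with centres $\xi_I$. Given a dyadic $N$, $\ell^p$ norms are taken over those $I$ with $N\le\xi_I<2N$. These intervals have length $\sim\Lambda^4N^{-1/2}$.

Take smooth $0\le\chi_I\le1$ that sum to $1$ for large $\xi$, satisfy $|\chi_I'|\ls N^{1/2}$, and equal $\1_I$ except within $O(N^{-1/2})$ of the end points. Let $E=\bigcup_k\{|\xi-e_k|\le Ce_k^{3\sigma-1/2}\}$ with $C$ large. A given $\xi\sim N$ lies in $E$ for a set of $\vartheta$ of measure $O(\Lambda^{-1})$. Averaging in $\vartheta$ for the three functions $U^1,U^2,\Delta U$, we can fix $\vartheta$ so that
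\be\label{edge}
\||D|^{\sigma/2}\1_E(D)U\|_X\preceq1 .
\ee

Let $\wh A$ be the restriction of $\wh U$ to characteristic points with $\xi>0$. Put $A_I=\chi_I(D)A$, $V=2c_1U+c_2\check U$ and
\[
\wh{\Theta_I}=\1_{\{|\xi|\le1/\xi_I,\ |\tau|\le\xi_I^{1/100}\}}\wh V,\qquad F_I=i\big(\kappa\,\xi_I^{-1}|A_I|^2+\xi_I\Theta_I\big)A_I .
\]
The function $\Theta_I$ is real. By the definition of $X$,
\be\label{AT}
\|L^{1/2}\wh A\|_{L^2(\xi\sim N)}\preceq N^{3/4+2\gamma},\qquad\|\la\tau\ra^{1/2}\wh{\Theta_I}\|_{L^2}\preceq N^{3\gamma/100}.
\ee
The functions $\wh{F_I}$ have boundedly overlapping supports in $\{\xi\sim N,\ L\ls N\}$. For any $\wh H$ supported in that set, Cauchy--Schwarz and (\ref{int}) give
\be\label{shell}
N^{-r}\|H\|_{G^r}+N^{3/4+\gamma}\|H\|_{X'}\lessapprox\|L^{-1/2}\wh H\|_{L^2}.
\ee

\begin{pro}\label{cubic}
Let $F'=F-2\Re\sum_IF_I$. Then
\[
\|F'\|_{X'}+\|F'\|_{G^{-3/4+\nu}}\preceq\mu,\qquad\sup_{0\le t\le1}\|\chi_I(D)\D F(t)-\D F_I(t)\|_{\ell^2L^2}\preceq N^{3/4-\nu}.
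\]
\end{pro}
\begin{proof}
The part of $F^{\rm res}$ at bounded frequencies is covered by Lemma \ref{bil}(i). By (\ref{good}), (\ref{shell}) and Lemma \ref{duh}, it suffices to prove
\be\label{negl}
\|L^{-1/2}(\chi_I\wh{F^{\rm res}}-\wh{F_I})\|_{\ell^2L^2}\preceq\mu N^{3/4-2\nu}.
\ee
We call terms that obey this bound negligible. All the estimates below use absolute values of Fourier transforms, so the sum in $I$ follows from bounded overlap. With $\zeta''=\zeta-\zeta'$,
\[
\chi_I(\xi)\wh{F^{\rm res}}(\zeta)=\frac{i\xi\chi_I(\xi)}{(2\pi)^2}\int_{\zeta'\text{ coherent with }\zeta}\wh U(\zeta')\,\wh V(\zeta'')\,d\zeta' .
\]

\emph{Step 1: the part $|\tau''|\le\xi_I^{1/100}$.} By (\ref{LH}), $|\xi''|\ls N^{-2+1/100}$. So $\xi\chi_I(\xi)=\xi_I\chi_I(\xi')+O(1)$, and the $O(1)$ term is negligible by Lemma \ref{bil}(i). The main term differs from $i\xi_I\Theta_IA_I$ only by regular triples, which are negligible by Lemma \ref{bil}(ii).

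\emph{Step 2: the part $|\tau''|>\xi_I^{1/100}$.} By (\ref{LH}), $\tau''\xi''>0$ and $|\tau''\pm P(\xi'')|\sim|\tau''|\sim N^2|\xi''|$. For fixed $\tau''$, the variable $\xi''$ lies in a set of measure $O(1)$. At the points $(\pm\xi'',\tau'')$ we substitute (\ref{jump}) in the form
\[
\wh U=\frac{\wh{F^{\rm har}}+\wh{F^{\rm reg}}+p_{g^T}+\wh{U_0}-e^{-iT\tau}\wh{U_1}}{i(\tau-P(\xi))}.
\]
The term $F^{\rm res}$ is absent because these points are not characteristic.

At these points $n\sim M\gs N^{1/300}$. By (\ref{good}), the $F^{\rm reg}$ term has $\|m\,\cdot\,\|_{L^2}\preceq N^{-\sigma/3900}$. The function $|\xi|^{-3/4}$ has integral $O(1)$ over any set of measure $O(1)$. So by (\ref{pg}) and (\ref{crude}), the same norm of the $p_{g^T}$ term is $\ls\|M^{-15/8}p^*\|_{L^2(M\gs N^{1/300})}\preceq N^{-1/2500}$. Since $\sigma/3900>2\nu$, both terms are negligible by Lemma \ref{bil}(i).

Next let $k(\xi'')$ be one of the functions $|\wh{U_j}(\pm\xi'')|$. By (\ref{crude}), $\|k/\xi''\|_{L^1}\preceq N^{1-1/200}$ on the relevant range. Both $\zeta$ and $\zeta'$ have $L\ls\Lambda$. By Young's inequality the contribution of $k$ to (\ref{negl}) is
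\[
\ls\Lambda N^{-1}\|k/\xi''\|_{L^1}\|\wh A\|_{L^2(\xi\sim N)},
\]
which is negligible.

\emph{Step 3: the harmonic term.} Since $\tau''\xi''>0$, only pairs of type $+$ contribute to $\wh{F^{\rm har}}(\xi'',\tau'')$, and only pairs of type $-$ contribute to $\wh{F^{\rm har}}(-\xi'',\tau'')$. So what remains of $\wh V(\zeta'')$ is the harmonic part of $\wh{U\cdot U}(\zeta'')$, multiplied by
\[
\frac{2c_1^2\,\xi''}{\tau''-P(\xi'')}-\frac{c_2c_3\,\xi''}{\tau''+P(\xi'')}
=O(N^{-2-1/200})+\xi_I^{-2}\times\begin{cases}\frac23c_1^2-\frac13c_2c_3&\text{in case (L)},\\[2pt]-\frac23c_1^2-\frac15c_2c_3&\text{in case (H)}.\end{cases}
\]
In case (L), $U\cdot U$ contributes $2A\bar A$ and $\zeta'$ contributes $A$. In case (H) they contribute $A^2$ and $\bar A$. Twice the first constant plus the second equals $\kappa$.

In both cases we thus have a restricted convolution of $\wh A(\zeta_a)\overline{\wh A(\zeta_b)}\wh A(\zeta_c)$, with $\zeta=\zeta_a-\zeta_b+\zeta_c$. We record two properties of the domains of integration.

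First, $\xi,\xi_a,\xi_b,\xi_c$ lie within $O(\Lambda^3N^{-1/2})$ of each other. In case (H) this is immediate. In case (L), compute $\tau''/\xi''$ from (\ref{LH}) for both coherent pairs. This shows first that $\xi_a\sim N$, so that $|\xi''|\gs\Lambda^{-1}N^{-1/2}$, and then that $|P'(\xi)-P'(\xi_a)|\ls\Lambda^3N^{1/2}$. Hence $\chi_I(\xi)=\chi_I(\xi_a)\chi_I(\xi_b)\chi_I(\xi_c)$ unless $\xi_a\in E$.

Second, both domains contain the set $\Sigma$ on which $L(\zeta)\ll\Lambda$, the four frequencies differ by $\ll\Lambda N^{-1/2}$, and $|\xi_a-\xi_b|\gg\Lambda^{-1}N^{-1/2}$.

Consequently our term differs from the Fourier transform of $i\kappa\xi_I^{-1}|A_I|^2A_I$ by at most
\[
CN^{-1}\int\big(N^{-1/200}+\1_E(\xi_a)+\1_{\Sigma^c}\big)\,|\wh A(\zeta_a)\wh A(\zeta_b)\wh A(\zeta_c)| .
\]
Test this against $f\ge0$ with $\|L^{1/2}f\|_{L^2}=1$, split the four factors into two pairs, and use Cauchy--Schwarz. Reflecting one of two real functions does not change the $L^2$ norm of their convolution. So Lemma \ref{conv}(c) applies to any pair and gives a factor $N^{-1/4}$. By (\ref{AT}), the bound without the bracket is $\preceq\mu N^{-1-1/2+9/4+C\gamma}=\mu N^{3/4+C\gamma}$.

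The factor $\1_E$ gains $\Lambda^{-1/2}$ by (\ref{edge}). On $\Sigma^c$ there are three possibilities. If $L(\zeta)\gs\Lambda$, then (c) gains $\Lambda^{-1/4}$. If two frequencies differ by $\gs\Lambda N^{-1/2}$, we pair them, and (b) gains $\Lambda^{-1/2}$. If $|\xi_a-\xi_b|\ls\Lambda^{-1}N^{-1/2}$, we pair these two, and (a) gains $\Lambda^{-1/2}$. This proves (\ref{negl}).
\end{proof}

\section{Well-posedness}
We first turn Theorem \ref{poly} into a nonlinear stability statement. Write $\mathcal Z=L^\infty_tL^2_y\cap L^4_{t,y}$.

\begin{lem}\label{stab}
There are absolute constants $C_1,C_2$ with the following property. Let $R\ge2$ and $[t_0,t_1]\subset[0,1]$. For $k=1,2$, let $z^k\in C_tL^2\cap L^4$, let $\theta^k\in L^2(t_0,t_1)$ be real, and suppose that
\[
iz^k_t+z^k_{yy}=2|a^k|^2a^k+\theta^k(t)z^k+\rho^k,\qquad a^k=z^k+e^k,
\]
with $\|z^k(t_0)\|_{L^2}\le R$ and $\|e^k\|_{L^4}+\|\rho^k\|_{L^1L^2}\le R^{-C_1}$. Then
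\[
\|\Delta z\|_{\mathcal Z}\le R^{C_2}\Big(\|\Delta z(t_0)\|_{L^2}+\|\Delta\theta\|_{L^2}\|z^2\|_{L^\infty L^2}+\|\Delta\rho\|_{L^1L^2}+\sum_k\|a^k\|_{L^4}^2\|\Delta e\|_{L^4}\Big).
\]
\end{lem}
\begin{proof}
Consider first a single $z$, with $\theta=0$. Let $q$ be a Schwartz solution of (\ref{nls}), and suppose that
\[
\varsigma:=\|z(t_0)-q(t_0)\|_{L^2}+\|e\|_{L^4}+\|\rho\|_{L^1L^2}\le3R^{-C_1}.
\]
As long as $\|z-q\|_{\mathcal Z}\le1$, Theorem \ref{poly} and H\"older's inequality give $\|z-q\|_{\mathcal Z}\le R^C(\varsigma+\|z-q\|_{\mathcal Z}^2)$. If $C_1$ is large, continuity in $t_1$ yields
\be\label{close}
\|z-q\|_{\mathcal Z}\le2R^C\varsigma .
\ee
The factor $\exp(i\int_{t_0}^t\theta^k)$ removes $\theta^k$ from the equation. Hence $\|z^k\|_{\mathcal Z}\le R^C$. This proves the lemma when the first two terms in the bracket add up to at least $R^{-C_1}$.

Otherwise multiply both equations by $\exp(i\int_{t_0}^t\theta^1)$ and move $(\theta^2-\theta^1)z^2$ into $\rho^2$. Then (\ref{close}) holds for $z^1$ and $z^2$ with the same $q$. Regard the equation for $\Delta z$ as the linearization at $q$. Its forcing is $\Delta\rho$ plus a term whose $L^{4/3}$ norm is
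\[
\ls\sum_k\|a^k\|_{L^4}^2\|\Delta e\|_{L^4}+R^{C-C_1}\|\Delta z\|_{L^4}.
\]
Apply Theorem \ref{poly} and absorb the last term.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{apriori}]
In Steps 1--4 we assume, as in Section 5, that $\mu$ is small.

\emph{Step 1: envelopes.} For each $I$ define the envelope $H^*$ of a function $H$ by
\[
H(x,t)=(2\xi_I/\kappa)^{1/2}e^{i(\xi_Ix+P(\xi_I)t)}\,\overline{H^*(y,t)},\qquad y=(3\xi_I)^{-1/2}\big(x+P'(\xi_I)t\big).
\]
This is where (\ref{kappa}) is used. We have $\|H\|_{L^p}\sim N^{\frac12+\frac1{2p}}\|H^*\|_{L^p}$. The boundary $x=0$ becomes a line $y=ct$ with $c\sim N^{3/2}$. Call a function of $y$ \emph{band-limited} if its frequencies are $O(\Lambda^4)$. On such functions, for $|t|\le1$, $W(t)$ becomes $S(t)$ up to an operator of norm $O(N^{-1})$.

Let $a,f,a_0,b$ be the envelopes of $A_I$, $F_I$, $\chi_I(D)U_0$, $\chi_I(D)\Xi$, the last two taken at $t=0$. They are band-limited. With $\theta(y,t)=\xi_I\Theta_I(x,t)$ we have $f=-i(2|a|^2+\theta)a$.

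Apply $\chi_I(D)$ to the representation of $U$ in Proposition \ref{lin}. By (\ref{wt}), $\|\chi_I(D)U-A_I\|_{\ell^2L^2}\preceq N^{3/4+\gamma}\Lambda^{-1/4}$. Together with Proposition \ref{cubic}, (\ref{s1}) and (\ref{crude}), this gives
\be\label{env}
a=\1_{[0,T]}(t)\Big(S(t)a_0+\1_{y<ct}S(t)b+\int_0^tS(t-t')f(t')\,dt'\Big)+e,\qquad\|e\|_{\ell^2L^2(\R^2)}\preceq N^{-\nu}.
\ee
Moreover,
\be\label{list}
\|a_0\|_{\ell^2L^2}\preceq N^\ve,\qquad\|b\|_{\ell^2L^2}+\|a\|_{\ell^2(L^2\cap L^6)}+\|f\|_{\ell^2L^2}\preceq N^{C\gamma}.
\ee
Here the bound on $b$ comes from (\ref{crude}). The $L^6$ bound comes from (\ref{kpv}) and (\ref{AT}), and the bound on $\theta a$ from Lemma \ref{conv}(b).

For fixed $y$, the time Fourier transform of $\theta$ is bounded by $\xi_I$ times an integral of $|\wh{\Theta_I}|$ along a line of slope $P'(\xi_I)$. On the part of this line in the support, $\int\la\tau\ra^{-1}d\xi\lessapprox N^{-2}$. Cauchy--Schwarz and (\ref{AT}) therefore give
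\be\label{theta}
\sup_y\|\theta(y,\cdot)\|_{L^2_t}+N^{1/2}\sup_y\|\p_y\theta(y,\cdot)\|_{L^2_t}\preceq N^{\gamma/30}.
\ee

\emph{Step 2: localization in space.} Divide the $y$-axis into intervals $J$ of length $\ell=N^{1/4}$ with centres $y_J$. Let $t_J$ be the point of $[0,T]$ nearest to $y_J/c$. Let $h$ be band-limited and $|t|\le1$. By Plancherel's theorem, the average of $\sum_J\|[\1_J,S(t)]h\|_{L^2}^2$ over all translates of the grid is
\be\label{com}
\ls\frac1\ell\iint\frac{\min(1,|k|\,|2\xi+k|)^2}{k^2}\,|\wh h(\xi)|^2\,dk\,d\xi\ls\frac{\Lambda^4}\ell\|h\|_{L^2}^2\le N^{-1/5}\|h\|_{L^2}^2 .
\ee
We use finitely many sums and time integrals of such expressions, and we choose the translate so that each is at most a constant times its average.

For fixed $y$, the functions $\1_{y<ct}$ and $\sum_J\1_J\1_{t>t_J}$ differ only for a time $O(\ell/c)$. Also $\|S(t)h\|_{L^2_yL^\infty_t(0,1)}\ls\Lambda^8\|h\|_{L^2}$. Hence
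\be\label{slant}
\Big\|\Big(\1_{y<ct}-\sum_J\1_J\1_{t>t_J}\Big)S(t)h\Big\|_{L^2(\R\times[0,T])}\ls N^{-1/10}\|h\|_{L^2}.
\ee

On $[0,T]$ define
\[
z_J=S(t)\1_Ja_0+\1_{t>t_J}S(t)\1_Jb+\int_0^tS(t-t')\1_Jf(t')\,dt',\qquad e_J=\1_Ja-z_J .
\]
From now on $\ell^p$ norms include the index $J$. By (\ref{env}), (\ref{list}), (\ref{com}) and (\ref{slant}), $\|e_J\|_{\ell^2L^2}\preceq N^{-\nu}$. By (\ref{list}) and the Strichartz estimates, $\|e_J\|_{\ell^6L^6}\preceq N^{C\gamma}$. H\"older's inequality gives $\|e_J\|_{\ell^4L^4}\preceq N^{-\nu/5}$.

On each of the intervals $[0,t_J]$ and $[t_J,T]$, the function $z_J$ solves the equation of Lemma \ref{stab} with $\1_Ja$ in place of $a$, with $\theta_J(t)=\theta(y_J,t)$, and with
\[
\rho_J=\theta_Je_J+(\theta-\theta_J)\1_Ja .
\]
By (\ref{theta}), $\|\rho_J\|_{\ell^2L^1L^2}\preceq N^{-\nu/2}$.

Let $Z^{\rm in}$ and $Z$ be the $\ell^2$ norms of $\sup_{t\le t_J}\|z_J(t)\|_{L^2}$ and of $\sup_{t\le T}\|z_J(t)\|_{L^2}$. Define $Y_I$ as in Lemma \ref{side}, with $\psi_I=1$ on the frequencies of $F_I$ and supported in a bounded dilate of $I$. We claim that
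\be\label{syn}
\begin{aligned}
N^{-3/4}\|Y_I\|_{\ell^2L^2}&\ls Z^{\rm in}+N^{-1/10}\|f\|_{\ell^2L^2},\\
N^{-3/4}\|\D F_I(t)\|_{\ell^2L^2}&\ls Z+\|b\|_{\ell^2L^2}+N^{-1/10}\|f\|_{\ell^2L^2}\qquad(0\le t\le T),
\end{aligned}
\ee
and likewise for differences. By duality, the first left side is controlled by $\sum_I\int_0^T\la f,\1_{y>ct}S(t)h_I\ra\,dt$, up to $O(N^{-1}\|f\|_{\ell^2L^2})$, for some band-limited $h_I$ with $\|h_I\|_{\ell^2L^2}=1$. Include the $h_I$ in the choice of the grid. This is harmless, since our bounds for $z_J$ do not depend on that choice. By (\ref{com}) and (\ref{slant}) the sum equals
\[
\sum_{I,J}\Big\la\int_0^{t_J}S(-t)\1_Jf\,dt,\ \1_Jh_I\Big\ra+O\big(N^{-1/10}\|f\|_{\ell^2L^2}\big),
\]
and the inner integral is $S(-t_J)z_J(t_J)-z_J(0)$. The second bound is proved in the same way.

\emph{Step 3: bounds without loss of derivatives.} Since $\Re(f\bar a)=0$, for $t\ne t_J$ we have $\frac d{dt}\|z_J\|_{L^2}^2=-2\Re\la\1_Jf,e_J\ra$. Summing over $I$ and $J$ gives, for each of the two solutions,
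\be\label{mass}
Z^{\rm in}\ls\|a_0\|_{\ell^2L^2}+N^{-\nu/3}\mu,\qquad Z\ls\|a_0\|_{\ell^2L^2}+\|b\|_{\ell^2L^2}+N^{-\nu/3}\mu .
\ee
Let $Y^{\rm in}=2\Re\sum_IY_I$, summed over all $N$. By (\ref{s2}), (\ref{list}), Proposition \ref{cubic} and Lemma \ref{duh},
\be\label{trace}
\|\D F(0,\cdot)-[W(t)Y^{\rm in}](0)\|_{H^{(s_1+1)/3}(0,T)}\preceq1 .
\ee
The first halves of (\ref{syn}) and (\ref{mass}) give $\|Y^{\rm in}\|_{(\varrho)}\ls\|d\|_{(\varrho)}+\varrho\mu$, because $\gamma<\nu/3$. By (\ref{trace}), (\ref{kpv}) and (\ref{l1}), the same bound holds for $g$, and hence for $\Xi$. The second halves, with Proposition \ref{cubic}, then give it for $\D F(t)$. By (\ref{l2}),
\be\label{noloss}
\|\Xi\|_{(\varrho)}+\sup_{t\le T}\|U(t)\|_{(\varrho)}\ls\|d\|_{(\varrho)}+\varrho\mu .
\ee
Taking $s=s_0$ and $\varrho=1$ in (\ref{noloss}) and returning to (\ref{mass}), we get $Z\ls N^\ve\mu$.

\emph{Step 4: differences.} If $C_1\ve\le\nu/5$ and $\mu$ is small, Lemma \ref{stab} applies with $R=2N^\ve$ to every $(I,J)$, on both time intervals. Apply it on $[0,t_J]$ and take the $\ell^2$ norm. We obtain
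\[
\|\Delta z_J\|_{\ell^2\mathcal Z(0,t_J)}\ls N^{C_2\ve}\big(N^\ve+N^{\gamma/30+\ve}+N^{-\nu/2}+N^{C\gamma-\nu/5}\big)\mu_\Delta\ls N^{\gamma/25}\mu_\Delta,
\]
because $\ve$ is small compared with $\gamma$. By (\ref{syn}), (\ref{trace}) and (\ref{l1}) with $r=-\frac34-\frac\gamma{20}$, it follows that $\|\Delta b\|_{\ell^2L^2}\ls N^{\gamma/20}\mu_\Delta$. Now apply Lemma \ref{stab} on $[t_J,T]$. This gives $\|\Delta z_J\|_{\ell^2\mathcal Z(0,T)}\ls N^{\gamma/10}\mu_\Delta$.

The same argument applies to the pairs $(U^k,0)$, with the same intervals $I$. The errors $e_J$ are small in $\ell^2L^2\cap\ell^4L^4$. So is the part of $a$ outside $[0,T]$, by (\ref{env}) and (\ref{list}). Therefore
\be\label{impr}
\|a\|_{\ell^2L^2(\R^2)}+\|a\|_{\ell^4L^4(\R^2)}\preceq N^{\gamma/10}.
\ee

Lemma \ref{conv}(c) gives $\|H\|_{L^4}\lessapprox N^{-1/8}\|L^{1/2}\wh H\|_{L^2}$ for $H$ as in (\ref{shell}). We use the dual of this for the cubic part of $F_I$. For the other part we apply Lemma \ref{conv}(b) to $\Theta_I$ and the test function. Thus
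\[
\|L^{-1/2}\wh{F_I}\|_{L^2}\lessapprox N^{-9/8}\|A_I\|_{L^4}^3+\|\la\tau\ra^{1/2}\wh{\Theta_I}\|_{L^2}\|A_I\|_{L^2},
\]
with the corresponding multilinear bound for differences. By (\ref{AT}) and (\ref{impr}), $\|L^{-1/2}\wh{F_I}\|_{\ell^2L^2}\preceq\mu N^{3/4+\gamma/3}$. Then (\ref{shell}) and Proposition \ref{cubic} give $\|F\|_{X'}+\|F\|_{G^{r_1}}\preceq\mu$. By (\ref{l3}) and (\ref{l4}),
\[
\|\Delta U\|_X+\sup_{t\le T}\|\Delta U(t)\|_{r_1}\ls\|\Delta d\|_{s_0}+\mu\,\mu_\Delta .
\]
Since $\mu$ is small, we conclude that
\be\label{fin}
\|\Delta U\|_X+\sup_{t\le T}\|\Delta U(t)\|_{r_1}\ls\|\Delta d\|_{s_0}.
\ee

\emph{Step 5: continuity argument.} Let $\alpha=\frac12-\gamma$. Then $m_\gamma\ls\la\tau\ra^\alpha\la\xi\ra^\alpha$. A strong solution belongs to $C^{2/3}([0,T];H^1(\R^\pm))$, and hence to $C^{2/3}([0,T];H^\alpha(\R))$. So $T'\mapsto\|\1_{[0,T']}U\|_X$ is finite and continuous, and it vanishes at $T'=0$.

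Apply (\ref{fin}) to the pair $(U,0)$ on $[0,T']$. If $\epsilon_0$ is small, continuity in $T'$ gives $\|U\|_X\ls\|d\|_{s_0}$. Thus $\mu$ is indeed small, and (\ref{fin}) is the second estimate in (\ref{ap}). The first follows from (\ref{noloss}) for the pair $(U,0)$, since $\varrho\|d\|_{s_0}\ls\|d\|_{(\varrho)}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{small}]
Take $\epsilon_*=\epsilon_0$.

\emph{Existence.} Choose data $d_n\to d$ with components in $C_c^\infty(\R^+)$. Divide the first estimate in (\ref{ap}) by $\varrho$ and let $\varrho\to0$. This bounds the corresponding strong solution $U_n$ in $\H^{s_1}_x$ for as long as it exists in $[0,T]$. By Theorem \ref{known}, $U_n$ exists on all of $[0,T]$.

Splitting $f^\flat$ into high and low frequencies gives $\|f\|_s\ls\|f\|_{(\varrho)}+C_\varrho\|f\|_{r_1}$. So by (\ref{ap}), any two strong solutions with small data satisfy
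\be\label{modulus}
\sup_{t\le T}\|U^1(t)-U^2(t)\|_s\ls\|d^1\|_{(\varrho)}+\|d^2\|_{(\varrho)}+C_\varrho\|d^1-d^2\|_s .
\ee
As $\varrho\to0$, $\|d\|_{(\varrho)}\to0$ uniformly on compact sets of data. Hence $(U_n)$ is a Cauchy sequence in $C([0,T];\H^s_x)$, and its limit is a mild solution.

\emph{Uniqueness and continuity.} The estimate (\ref{modulus}) passes to limits of strong solutions, so it holds for any two mild solutions with $\|d^k\|_s<\epsilon_*$. Taking $d^1=d^2$ and letting $\varrho\to0$ gives uniqueness. Letting $d^1\to d^2$ and then $\varrho\to0$ gives continuity.

\emph{Failure of differentiability.} Let $s<-\frac34$, and fix $\varphi\ne0$ with $\wh\varphi\in C_c^\infty$. Let $d_N$ have $\psi=h_j=0$ and
\[
\phi(x)=2(2N/\kappa)^{1/2}(1-\eta(x))\Re\Big[e^{iNx}\,\bar\varphi\big((3N)^{-1/2}(x-N^3)\big)\Big].
\]
Then $\|d_N\|_s\ls N^{s+3/4}\to0$. Let $U^k$ be the solution with data $k\,d_N$, for $k=1,2$. If the solution map were differentiable at $0$, we would have $\sup_t\|U^2(t)-2U^1(t)\|_s=o(N^{s+3/4})$.

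By Markov's inequality, $\vartheta$ and the translate of the grid may each be chosen in any prescribed set of half the total measure. So we may assume that $N$ lies in the middle half of some $I$, and that the centre of the packet lies in the middle half of some $J$. For this $J$ we have $t_J=T$. The coefficient of $\delta$ in $U-U^\flat$ is $O(\|U\|_X)$ in $L^2_t$. Hence our assumption implies $\|a^2-2a^1\|_{L^2}\to0$ for this $I$.

On the other hand, let $q^k$ solve (\ref{nls}) with data $k\varphi$. Up to $o(1)$ in $L^2$, $\1_Ja_0^k$ is obtained from $k\varphi$ by a translation, a phase and a Galilean boost of size $O(\Lambda^4)$, all independent of $k$. Apply (\ref{close}) with $R$ fixed, after removing $\theta_J^k$ by a phase. This gives
\[
\liminf_{N\to\infty}\|a^2-2a^1\|_{L^2}\ge\big\||q^2|-2|q^1|\big\|_{L^2(\R\times[0,T])}.
\]
The right side is positive. Indeed, solutions of (\ref{nls}) satisfy $\p_t^2|q|^2=\p_y^2\big(4|q_y|^2-\p_y^2|q|^2+2|q|^4\big)$, and at $t=0$ the quartic term does not scale quadratically in $k$. This contradiction completes the proof.
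\end{proof}

\end{document}
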